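\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{A many-body second Chern number for ground state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charge-conserving process that preserves a gapped, topologically ordered space of $p$ ground states can transport Hall conductance across a hyperplane. We prove that the amount transported is a multiple of $1/p$. This quantizes the magnetoelectric pump in three dimensions and the nonlinear Hall conductance in four. It also shows that a fractional change of the axion angle between time-reversal invariant insulators requires ground state degeneracy. The result holds for spins and fermions with finite-range interactions of any strength. We assume neither invertibility nor a gap in the presence of fluxes, magnetic fields or boundaries. We do require one side of the torus to be polynomially longer than the others.
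\end{abstract}

\head{Introduction}
The Hall conductance of a band insulator is a first Chern number \cite{TKNN}. With interactions, its quantization was first derived under the assumption that the gap stays open when fluxes are threaded through the sample \cite{NTW}. Hastings and Michalakis removed this assumption \cite{HM}. Bachmann, Bols, De Roeck and Fraas then placed the result in an index theory: a process that preserves a topologically ordered space of $p$ ground states transports a charge in $\bbZ/p$ \cite{BBDF}.

The next invariant in the K-theory of free fermions is the \emph{second} Chern number. In four dimensions it is the nonlinear Hall conductance \cite{ZH,QHZ}. In three dimensions it counts the windings of the axion angle $\theta$ in an adiabatic cycle, and its integrality is the reason why topological insulators have a quantized magnetoelectric effect \cite{QHZ,EMV,Olsen}. Real-valued many-body versions have been defined \cite{KSNoether,Spod}. The arguments for their quantization, including the argument that a fractional $\theta$ \cite{Maciejko} requires degeneracy, assume that the gapped ground states survive in a magnetic field \cite{EMV,Swingle,WZ}. Related higher invariants have been rigorously quantized for invertible states \cite{AKS}. To our knowledge, the second Chern number has no counterpart of \cite{HM,BBDF}, even for $p=1$.

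This letter provides one. The main step is to \emph{construct} a state with a single domain wall, which plays the role of the state whose existence was previously assumed. The construction uses an entanglement bound, obtained by the method of \cite{AKLV}, and this is where the long torus is needed. Entanglement in quasi-one-dimensional geometries has been used before for filling constraints \cite{WPVZ} and for anomalies of spin chains \cite{KSAnomaly}, and the second Chern number of a band insulator has been computed as an invariant of a family of chains \cite{HS}.

\head{Free fermions}
Let $P$ be a Fermi projection on a torus with coordinates $(x_1,x_2,z)$, and let $U$ be a locally generated one-particle unitary with $[P,U]=0$. Restricting the generator of $U$ to $c\le z\le c'$ gives a unitary $h$. The projection $hPh^\dagger$ differs from $P$ only near the two \emph{walls} $z=c$ and $z=c'$, say
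\[
hPh^\dagger=P+b+b'.
\]
Being a projection is a local condition, so $P+b$ is a projection too, up to finite size errors. Its Chern number in the $(x_1,x_2)$-plane exceeds that of $P$ by an integer. This integer is the Hall conductance that $U$ deposits on one wall. For an adiabatic cycle it is the second Chern number \cite{QHZ,Olsen}.

Many-body states cannot be cut and pasted in this way. If $p>1$, a single wall may even be topologically forbidden, and this is the origin of fractional values.

\head{Interacting systems}
Let $d\ge3$ and $\Lambda=\bbZ_L^{d-1}\times\bbZ_N$, with sites $x=(x_1,\dots,x_{d-1},z)$ and
\begin{equation}\label{shape}
L^{3d-2}\le N\le L^{\kappa}
\end{equation}
for some fixed $\kappa$. A \emph{slab} is the set of sites with $z$ in an interval. Each site carries a bounded number of finite spins and fermionic modes, and a charge $q_x$, which is an even on-site observable with integer spectrum and bounded norm. Constants do not depend on $L$. We write $A\approx B$ if $\|A-B\|=O(L^{-\infty})$ and call such errors negligible. Words like `commutes' and `scalar' are meant up to negligible errors. We assume:
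\begin{enumerate}
\item[(i)] $H$ is a sum of uniformly bounded, even terms of bounded range, each commuting with $\sum_xq_x$.
\item[(ii)] The lowest $p$ eigenvalues of $H$ are separated from the others by a gap $\gamma$, with $p$ and $\gamma>0$ fixed. Their spectral projection $P$ has a definite fermion parity.
\item[(iii)] Topological order: $POP\approx\langle O\rangle P$, uniformly over $O$ with $\|O\|\le1$ and support of diameter at most $\sqrt L$. Here $\langle O\rangle=\tr(PO)/p$.
\end{enumerate}
By (iii), the splitting of the $p$ eigenvalues is negligible. Translation invariance is not assumed.

An operator is \emph{localized near} $\Omega\subset\Lambda$ if its norm is polynomially bounded and, for every $\epsilon>0$, it is $\approx$ an operator supported within $L^\epsilon$ of $\Omega$. Two sets are \emph{distant} if their distance is at least a positive power of $L$. A \emph{local sum} is an operator $B=\mathrm{const}+\sum_xb_x$, where the $b_x$ are even, uniformly bounded, commute with the total charge, and are supported within distance $r$ of $x$ up to a uniform error $O(r^{-\infty})$.

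We always use the following canonical terms of a local sum. Order the sites lexicographically, with $z$ first, and let $\mathbb E_\Omega$ be the tracial conditional expectation onto the operators supported in $\Omega$. Set
\[
B_x=(\mathbb E_{\le x}-\mathbb E_{<x})B=\mathbb E_{\le x}(B-\mathbb E_{\Lambda\setminus x}B),\qquad B_\Omega=\sum_{x\in\Omega}B_x .
\]
The $B_x$ are traceless, have the same properties as the $b_x$, and add up to the traceless part of $B$. If $B$ is localized near a set distant from $x$, then $B_x\approx0$.

A \emph{process} is a unitary generated in bounded time by self-adjoint traceless local sums $G(t)$. We use three standard consequences of Lieb--Robinson bounds \cite{NSY,KSNoether,HK}.
\begin{enumerate}
\item[(L1)] Commutators of local sums are local sums. Conjugation by a process, and the map $B\mapsto\int f(t)e^{itH}Be^{-itH}dt$ with $f$ bounded and rapidly decaying, preserve both local sums and localization near a set.
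\item[(L2)] If the generator of a process $U$ is changed near $\Omega$, the result is $U$ times a unitary localized near $\Omega$. Simultaneous changes near two distant sets give the product of the two corresponding unitaries.
\item[(L3)] If the supports of $A,B$ are at distance $r$, then $\|PA(1-P)BP\|\le C|\Lambda|\,\|A\|\|B\|e^{-r/C}$.
\end{enumerate}
The Supplementary Material (SM) recalls why (L3) tolerates the splitting.

Let $Q_j$ be the charge in $\Gamma_j=\{0<x_j\le L/2\}$. A \emph{dressed charge} for $P$ is a self-adjoint local sum
\begin{equation}\label{dressed}
\bar Q_j=Q_j-K_j,\qquad K_j\text{ traceless and localized near }\partial\Gamma_j,
\end{equation}
which is scalar on $\ran P$. Dressed charges exist, see below. By charge conservation, $[\bar Q_2,\bar Q_1]$ is localized near the four components of $\partial\Gamma_1\cap\partial\Gamma_2$. The set $\square=\{|x_1|,|x_2|\le L/4\}$ contains one of them. The Hall conductance, in units of $e^2/h$, is \cite{BBDF,KSHall}
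\begin{equation}\label{hall}
\sigma=2\pi\langle F\rangle,\qquad F=\big(i[\bar Q_2,\bar Q_1]\big)_{\square}.
\end{equation}

Now let $U$ be a process that commutes with $P$. Take a slab $I=\{c\le z\le c'\}$ with $c,c'$ at distance at least $10L$. The \emph{walls} are the slabs $|z-c|\le L$ and $|z-c'|\le L$. A \emph{truncation} of $U$ is a process $h$ whose generator differs from $G(t)_I$ by an operator localized near the walls. The projection $P'=hPh^\dagger$ has the same local expectation values as $P$ away from the walls. We call dressed charges $\bar Q_j'$ for $P'$ \emph{adapted} if $\bar Q'_j-\bar Q_j$ is localized near the walls. Let $F'$ be defined from adapted charges as in \eqref{hall}, and let $\langle O\rangle'=\tr(P'O)/p$. The Hall conductance deposited on the left wall is
\begin{equation}\label{index}
\Ind_2(P,U)=2\pi\big(\langle F'_Z\rangle'-\langle F_Z\rangle\big),\qquad Z=\{|z-c|\le2L\}.
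\end{equation}

\head{Index Theorem}
\emph{Assume \eqref{shape} and (i)--(iii). For every process $U$ that commutes with $P$,
\[
\operatorname{dist}\big(\Ind_2(P,U),\,\bbZ/p\big)=O(L^{-\infty}).
\]}

\noindent
Up to negligible errors, the index depends only on $P$ and on the unitary $U$, and it is additive:
\begin{equation}\label{add}
\Ind_2(P,U_2U_1)\approx\Ind_2(P,U_2)+\Ind_2(P,U_1).
\end{equation}
All sides of the torus grow, and \eqref{index} is built from local expectation values. Condition \eqref{shape} is therefore no restriction for an interaction that satisfies (i)--(iii) on all large tori and has a shape-independent thermodynamic limit.

\head{Splitting}
We check that the two walls have well-defined separate contributions. Choose a real even Schwartz function $f$ whose Fourier transform is $1$ on $[-\gamma/2,\gamma/2]$ and $0$ outside $(-\gamma,\gamma)$. Set
\[
\Phi(B)=\int f(t)e^{itH}Be^{-itH}dt .
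\]
Define $\Xi(B)$ in the same way, with $f(t)$ replaced by $-\operatorname{sgn}(t)\int_{|t|}^\infty f$. Then
\[
\Phi(B)P=P\Phi(B)=PBP,\qquad B=\Phi(B)+\Xi(i[H,B]).
\]
With (iii), this shows that $\Phi(Q_j)$ is a dressed charge.

To obtain adapted charges, consider $E=U^\dagger\bar Q_jU-\bar Q_j$. It is traceless, localized near $\partial\Gamma_j$, and annihilates $P$. Following Kitaev \cite{Kitaev} (see also \cite{KSNoether}), write
\[
E=\sum_xe_x,\qquad e_x=\Phi(E_x)+i[\Phi(H_x),\Xi(E)].
\]
Each $e_x$ is traceless and commutes with $P$, so it is scalar on $\ran P$ by (iii). It is negligible if $x$ is distant from a set near which $E$ is localized. Hence
\begin{equation}\label{adapted}
\bar Q_j'=h\Big(\bar Q_j+\sum_{x\in I}e_x\Big)h^\dagger
\end{equation}
is a dressed charge for $P'$. Away from the walls, its canonical terms are those of $\bar Q_j$ outside $I$, and those of $U(\bar Q_j+E)U^\dagger=\bar Q_j$ inside $I$. So it is adapted.

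Suppose that $\bar Q_1,\bar Q_1'$ are replaced by another admissible pair $\bar Q_1+D,\bar Q'_1+D'$. Then $F_Z$ and $F_Z'$ change by
\[
i[\bar Q_2,D_{\square\cap Z}]+T\qquad\text{and}\qquad i[\bar Q'_2,D'_{\square\cap Z}]+T'.
\]
Here $T,T'$ are localized near the faces of $Z$. Primed and unprimed terms agree there, so $T\approx T'$ and $\langle T\rangle\approx\langle T'\rangle'$. The commutators have negligible expectation, because $\bar Q_2$ and $\bar Q_2'$ are scalar on $\ran P$ and $\ran P'$. The same applies to $j=2$, so \eqref{index} does not depend on the dressed charges.

With $Z$ replaced by $\Lambda$, this argument shows that $\sigma$ does not depend on them either. The charges $h\bar Q_jh^\dagger$ then show that $P'$ has the same total Hall conductance as $P$. The contributions of the two walls are therefore opposite. With the choice \eqref{adapted}, each contribution is independent of the position and shape of the other wall. It follows that \eqref{index} depends neither on $c$ nor on $h$.

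For \eqref{add}, cut $U_1$ sharply at $c-L,c'+L$ and $U_2$ at $c+L,c'-L$. Call the results $h_1,h_2$, and let $\bar Q_j+b^{(1)}$ and $\bar Q_j+b^{(2)}$ be the corresponding charges \eqref{adapted}. Then $h_2h_1$ is a truncation of $U_2U_1$, and
\[
\bar Q_j+b^{(1)}+b^{(2)}\approx h_2\Big(\bar Q_j+b^{(1)}+\sum_{c+L\le z\le c'-L}e^{(2)}_x\Big)h_2^\dagger .
\]
This is an adapted charge for $h_2h_1$, since $h_1^\dagger e_x^{(2)}h_1\approx U_1^\dagger e_x^{(2)}U_1$ is scalar on $\ran P$ for these $x$. The parts $z<c$ and $z\ge c$ of $Z$ contribute the indices of $U_1$ and $U_2$, which proves \eqref{add}.

Finally, if $U\approx1$, then $h\bar Q_jh^\dagger$ is adapted and $F_Z'\approx hF_Zh^\dagger$, so the index vanishes. By \eqref{add}, the index does not depend on the generator of $U$.

\section*{Proof of the index theorem}

The first two steps follow \cite{BBDF}. We state them in a form that also applies to vectors for which no gapped Hamiltonian is known.

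\head{Locality Lemma}
\emph{Let $X,X'$ be localized near distant sets.
\begin{enumerate}
\item[(a)] If they are unitary and $XX'$ commutes with $P$, then so does $X$.
\item[(b)] Suppose that $\psi\in\ran P$ is an eigenvector of $PX'P$. If $X,X'$ are self-adjoint and even, and $X+X'$ is scalar on $\psi$, then so is $X$. If they are unitary and $XX'$ is scalar on $\psi$, then so is $X$.
\end{enumerate}}

\noindent\emph{Proof.} By (L3), $PXX'P\approx PXP\cdot PX'P$. If this product of contractions is unitary on $\ran P$, then so is each factor, which gives (a). In (b), $\langle XX'\rangle_\psi\approx\langle X\rangle_\psi\langle X'\rangle_\psi$. In the self-adjoint case the variances add, so both are negligible. In the unitary case $|\langle X\rangle_\psi|\approx1$. \hfill$\square$

\smallskip
By conjugation the lemma also holds for $P'$. Since $[\bar Q_2,\bar Q_1]P\approx0$, part (b) and (iii) show that $F$ is scalar on $\ran P$. Likewise $F'$ is scalar on $\ran P'$.

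\head{Flux insertion}
Split $K_j=K_j^-+K_j^+$, where $K_j^-$ consists of the terms with $|x_j|\le L/4$. Set
\[
W_j=e^{2\pi i(Q_j-K_j^-)},\qquad W^+_j=e^{2\pi i(Q_j-K_j^+)} .
\]
Since $e^{2\pi iQ_j}=1$, these are the processes generated by $e^{-i\phi Q_j}K_j^{\mp}e^{i\phi Q_j}$, $0\le\phi\le2\pi$. They insert a flux quantum at $x_j=0$ and at $x_j=L/2$. By (L2), $W_jW_j^+\approx e^{2\pi i\bar Q_j}$, which is scalar on $\ran P$. Hence both commute with $P$ by the Locality Lemma. For $U=W_j^+$ with $j=1,2$, the sharp truncation $h$ and the $e_x$ are localized near $x_j=L/2$, which is distant from $F$. Therefore
\begin{equation}\label{Wzero}
\Ind_2(P,W_1^+)\approx\Ind_2(P,W_2^+)\approx0 .
\end{equation}

\head{Commutation Lemma}
\emph{Let $\bar Q_1,\bar Q_2$ be any self-adjoint local sums of the form \eqref{dressed}, and define $F,W_1,W_2$ from them. If $\bar Q_1,\bar Q_2,F$ are scalar on a unit vector $\psi$, then
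\begin{equation}\label{comm}
W_2W_1W_2^\dagger\psi\approx e^{2\pi i\sigma_\psi}W_1\psi,\qquad\sigma_\psi=2\pi\langle F\rangle_\psi .
\end{equation}
For dressed charges of $P$, any process that commutes with $P$ commutes with $W_1$ and $W_2$ on $\ran P$, up to a phase.}

\smallskip\noindent\emph{Proof.} Let $g$ be a process and set
\[
R=Q_1-K_1^-,\qquad \Delta=(g\bar Q_1g^\dagger-\bar Q_1)_{\{|x_1|\le L/4\}} .
\]
Restrict the generator of $g$ to $|x_1|\le L/4$ to obtain $g_-$. Then $g_-Rg_-^\dagger\approx R+\Delta$, and so $gW_1g^\dagger\approx g_-W_1g_-^\dagger\approx e^{2\pi i(R+\Delta)}$.

Suppose that $\Delta\psi\approx\lambda\psi$. The unitary $e^{-i\phi R}e^{i\phi(R+\Delta)}$ is generated by
$e^{-i\phi R}\Delta e^{i\phi R}\approx e^{-i\phi\bar Q_1}\Delta e^{i\phi\bar Q_1}$, which acts on $\psi$ as $\lambda$. Thus this unitary multiplies $\psi$ by $e^{i\phi\lambda}$, and
\[
gW_1g^\dagger\psi\approx e^{2\pi i\lambda}W_1\psi .
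\]
For $g=W_2$ we have
\[
\Delta\approx\big(e^{2\pi i\bar Q_2}\bar Q_1e^{-2\pi i\bar Q_2}-\bar Q_1\big)_\square\approx\int_0^{2\pi}e^{i\phi\bar Q_2}Fe^{-i\phi\bar Q_2}\,d\phi ,
\]
so $\lambda=\sigma_\psi$. If $g$ commutes with $P$, then $g\bar Q_1g^\dagger-\bar Q_1$ annihilates $P$, and $\Delta$ is scalar on $\ran P$ by the Locality Lemma and (iii). The argument for $W_2$ is the same. \hfill$\square$

\head{Sectors and gluing}
If the theorem fails, the distance in question exceeds some fixed power $L^{-k}$ along a sequence of sizes. Fix a free ultrafilter on that sequence. From now on, all asymptotic statements are meant along this ultrafilter, and it suffices to prove the theorem in that sense. A length is \emph{macroscopic} if it is at least a fixed fraction of $N$.

Operators in a slab can wind around the short cycles of the torus, so they may act nontrivially on $\ran P$. The next lemma finds a slab in which they only measure a classical label. These labels correspond to the minimally entangled states of \cite{MES}.

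\head{Sector Lemma}
\emph{There are a macroscopic slab $J$ and an orthogonal decomposition $P=\sum_s\Pi_s$ such that
\[
PAP\approx\sum_s\omega_s(A)\Pi_s,\qquad\omega_s(A)=\tr(\Pi_sA)/\tr\Pi_s,
\]
uniformly over $A$ supported in $J$ with $\|A\|\le1$. Every process that commutes with $P$ permutes the $\Pi_s$.}

\smallskip
Let $20\delta$ be the length of $J$. Place $c$ and $c'$ at distance $4\delta$ on either side of its middle, and put $C=\{|z-c|\le\delta\}$ and $C'=\{|z-c'|\le\delta\}$.

\head{Gluing Lemma}
\emph{Let $g$ be a process that commutes with $P$ and with $\Pi_s$, and let $h$ be a truncation of $g$ with walls at $c,c'$. There are unitaries $y_s,y_s'$ of definite parity, supported in $C$ and $C'$, such that
\[
h\Pi_s\approx y_sy_s'\Pi_s .
\]}

\noindent
Both lemmas are proved in the SM. The vectors in $y_s\ran\Pi_s$ contain a single wall. We know nothing about the locality of $y_s$ within $C$, and will not need it.

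\head{Core argument}
By the Commutation Lemma, $U,W_1,W_2$ induce commuting permutations $u,w_1,w_2$ of the sectors. The process $W_j^+$ induces $w_j^{-1}$. Let $\cO$ be an orbit of the group $\langle w_1,w_2\rangle$, and let $n\ge1$ be minimal with $u^n\cO=\cO$. There are $0\le a,b\le p$ such that
\[
g=(W_1^+)^a(W_2^+)^bU^n
\]
fixes one element of $\cO$, and hence all of them. By \eqref{add} and \eqref{Wzero}, $\Ind_2(P,g)\approx n\Ind_2(P,U)$. We will show that
\begin{equation}\label{key}
\exp\big(2\pi i\,|\cO|\Ind_2(P,g)\big)\approx1 .
\end{equation}
The number $n|\cO|$ is the size of the orbit of $\langle u,w_1,w_2\rangle$ that contains $\cO$. The projections $\Pi_s$ in such an orbit have equal rank, so $p$ is an integer combination of the numbers $n|\cO|$. Hence \eqref{key} implies the theorem.

\head{Proof of \eqref{key}}
Let $h$ be a truncation of $g$ as in the Gluing Lemma, and let $\bar Q_j'$ be adapted charges. Write $\bar Q'_j\approx\bar Q_j+b_j+b_j'$, where $b_j,b_j'$ are traceless and localized near the left and right wall. We keep only the left wall:
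\[
\bar Q''_j=\bar Q_j+b_j .
\]
Define $F'',W''_j$ from $\bar Q''_j$, and $F',W_j'$ from $\bar Q_j'$. Below, $s\in\cO$ and $\psi\in\ran\Pi_s$ is a unit vector.

\smallskip\noindent\emph{Step 1: $\bar Q_1'',\bar Q_2'',F''$ are scalar on $y_s\psi$.}
Let $B$ be one of $\bar Q_1,\bar Q_2,F$. In each case $B''=B+b$ and $B'\approx B+b+b'$, with $b,b'$ localized near the two walls. The operators
\[
X=y_s^\dagger(B+b)y_s-B,\qquad X'=y_s'^\dagger(B+b')y'_s-B
\]
are localized near $C$ and $C'$, and
\[
(y_sy_s')^\dagger B'(y_sy_s')\approx B+X+X'.
\]
Now $B$ is scalar on $\psi$, and $B'$ is scalar on $y_sy_s'\psi\approx h\psi$. So $X+X'$ is scalar on $\psi$. By the Sector Lemma and the Locality Lemma, so is $X$. This proves the claim.

We also need the eigenvalue of $F''$. If $|z-c|\le2\delta$, then $F''_x\approx F_x'$ commutes with $y_s'$, so its expectation in $y_s\psi$ is $\langle F'_x\rangle'$. For all other $x$, $F''_x\approx F_x$ commutes with $y_s$, so its expectation is $\langle F_x\rangle$. Therefore
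\begin{equation}\label{sigma2}
2\pi\langle F''\rangle_{y_s\psi}\approx\sigma'':=\sigma+\Ind_2(P,g).
\end{equation}

\smallskip\noindent\emph{Step 2: there are phases $\beta_j(s)$ such that}
\begin{equation}\label{beta}
W_j''\,y_s\Pi_s\approx\beta_j(s)\,y_{w_js}W_j\Pi_s .
\end{equation}
Drop the index $j$ and put $t=ws$. By (L2), $W''=WV$ and $W'\approx WVV'$, with unitaries $V,V'$ localized near the two walls. The unitary
\[
W^\dagger h^\dagger W'h\approx(W^\dagger h^\dagger W)VV'h
\]
commutes with $P$, because $W'$ commutes with $P'$. It is localized well inside $J$, so it is scalar on $\ran\Pi_s$ by the Sector Lemma. Hence $W'h\Pi_s$ equals $hW\Pi_s\approx h\Pi_tW$ up to a phase.

Apply the Gluing Lemma to both $s$ and $t$. We find that
\[
W^\dagger(y_ty_t')^\dagger W'y_sy_s'\approx\pm\big(W^\dagger y_t^\dagger WVy_s\big)\big(W^\dagger y_t'^\dagger WV'y'_s\big)
\]
is scalar on $\ran\Pi_s$. The sign comes from exchanging odd operators. The two brackets are localized near $C$ and $C'$. By the Sector Lemma and the Locality Lemma, the first bracket is scalar on $\ran\Pi_s$. This is \eqref{beta}.

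\smallskip\noindent\emph{Step 3.}
By Steps 1 and 2, we may apply \eqref{comm} to $W_2\psi$ with the unprimed operators, and to $W_2''y_s\psi$ with the doubly primed ones. This gives
\[
W_2W_1\psi\approx e^{2\pi i\sigma}W_1W_2\psi,\qquad W''_2W''_1y_s\psi\approx e^{2\pi i\sigma''}W''_1W''_2y_s\psi .
\]
Inserting \eqref{beta} twice on each side of the second relation, and comparing with the first, yields
\[
e^{2\pi i(\sigma''-\sigma)}\approx\frac{\beta_1(s)\,\beta_2(w_1s)}{\beta_1(w_2s)\,\beta_2(s)} .
\]
Since $w_1$ and $w_2$ permute $\cO$, the product of the right side over $s\in\cO$ is $1$. With \eqref{sigma2}, this proves \eqref{key}. \hfill$\square$

\section*{Examples}

\head{Magnetoelectric pump}
Let $d=3$, and let $H(t)$ be a smooth loop of Hamiltonians through $H$ that satisfy (i) and (ii) uniformly. The quasi-adiabatic evolution around the loop \cite{QA} is a process $U$ that commutes with $P$. The Hall conductance that it deposits on a surface is, by definition, the change of $\theta/2\pi$. The theorem gives
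\[
\Delta\theta\in\frac{2\pi}{p}\,\bbZ .
\]
The proof gives a little more. If $U^k$, $W_1^m$ and $W_2^m$ are scalar on $\ran P$, then each $n|\cO|$ divides $km^2$, and so $\Delta\theta\in2\pi\bbZ/(km^2)$. For $k=1$, this is the period $2\pi/m^2$ predicted for insulators with excitations of charge $1/m$ \cite{Swingle}.

\head{Four-dimensional Hall conductance}
Let $d=4$ and $U=W_3$. A truncation of $U$ creates two opposite flux quanta through the $(x_3,z)$-plane. The index is the Hall conductance in the $(x_1,x_2)$-plane that is carried by one of them. This is the nonlinear Hall conductance of \cite{ZH,QHZ}, measured by flux insertion. It lies in $\bbZ/p$, and it is an integer if the ground state is unique.

\head{Hall conductance per layer}
Suppose that $H$ is invariant under the translation $T$ in the $z$-direction. Add a second copy of the lattice in a gapped, translation invariant product state of definite charge and even parity. Then $U=T\otimes T^{-1}$ is a process, since it consists of two rounds of swaps. Truncate it by keeping only the swaps inside $I$.

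The charges $\bar Q_j=\Phi(Q_j)$ commute with $U$, so the $h\bar Q_jh^\dagger$ are adapted. Moreover $h^\dagger F'_Zh\approx F_{\tilde Z}$, where $\tilde Z$ differs from $Z$ by one layer. Hence $\Ind_2(P,U)\approx\pm\sigma/N$, and
\[
\sigma/N\in\bbZ/p .
\]
This is the interacting version of the quantization of the three-dimensional Hall effect \cite{KHW}. The index of \cite{BBDF} gives only $\sigma\in\bbZ/p$. The SM describes a model with $p=8$ and $\sigma/N=\pm1/4$, so fractional indices do occur.

\section*{Time reversal and fractional topological insulators}

Let $d=3$, and let $\Theta$ be an on-site antiunitary map that fixes each $q_x$. It maps dressed charges to dressed charges, and it reverses the sign of $F$. If $P$ is $\Theta$-invariant and we write $\tilde U=\Theta U\Theta^{-1}$, then
\begin{equation}\label{odd}
\Ind_2(P,\tilde U)\approx-\Ind_2(P,U).
\end{equation}

Let $H_0,H_1$ be $\Theta$-invariant Hamiltonians that satisfy (i)--(iii). Suppose that they are joined by a smooth path that satisfies (i) and (ii) uniformly but may break $\Theta$. Let $V$ be the quasi-adiabatic evolution along it. Going out along the path and returning along its time reverse changes $\theta$ twice by the same amount. Accordingly, the difference of the two axion angles is
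\[
\theta_1-\theta_0=\pi\Ind_2(P_0,\tilde V^\dagger V)\in\frac{\pi}{p}\,\bbZ .
\]
In particular, \emph{if $(\theta_1-\theta_0)/\pi$ has denominator $q$ in lowest terms, then $q$ divides the ground state degeneracy.} That a fractional angle requires degeneracy was argued in \cite{Swingle}, assuming a gap in a magnetic field.

Another path replaces $V$ by $Vg$, where $g$ commutes with $P_0$. By \eqref{add} and \eqref{odd}, this changes $\theta_1-\theta_0$ by $2\pi\Ind_2(P_0,g)\in2\pi\bbZ/p$. Hence
\[
p(\theta_1-\theta_0)/\pi\ \bmod 2
\]
does not depend on the path. It vanishes if some path is $\Theta$-invariant, since then $\tilde V=V$. It is therefore a $\bbZ_2$ obstruction to connecting the two insulators symmetrically, and it remains defined in the presence of topological order.

\section*{Conclusions}

The Hall conductance transported by a process is quantized in the same unit $1/p$ as the transported charge. The gap is needed only for the given Hamiltonian.

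Three questions remain open. First, we have not proved the theorem when the gap is known only on a torus with equal sides. The lower bound in \eqref{shape} enters only through the Decoupling Lemma of the SM. Second, higher Chern numbers would require gluing in several directions at once. Third, we have treated differences of axion angles along gapped paths, and have not defined the angle of a single ground state space.

\newpage
\section*{Supplementary Material}

We prove the Sector Lemma, an entanglement bound and the Gluing Lemma, and then describe a model with fractional index. For fermions, tensor products and commutators are graded.

We first recall the proof of (L3) from \cite{HK}, in a form that allows a splitting of up to $\gamma/4$. Let $\chi$ be the indicator function of $(\gamma/2,\infty)$, convolved with a Gaussian of variance $1/r$, and let $B^+=\chi([H,\cdot\,])B$. Up to errors $O(e^{-r/C})\|B\|$, we have $B^+P=(1-P)BP$ and $PB^+=0$. It is thus enough to bound $[A,B^+]$. The operator $B^+-B/2$ is a principal value integral of $e^{itH}Be^{-itH}$ against a kernel bounded by $e^{-t^2/2r}/|t|$. The Lieb--Robinson bound controls the times $|t|\le r/C$, and the Gaussian controls the rest.

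\section*{Proof of the Sector Lemma}

Let $\mathbb F$ be the ring of polynomially bounded complex sequences modulo negligible ones. Since we work along an ultrafilter, a sequence that is not negligible has a polynomially bounded inverse. So $\mathbb F$ is a field.

Identify $\ran P$ with $\bbC^p$. For a macroscopic slab $J$, let $\cA(J)\subset M_p(\mathbb F)$ consist of the classes of $PAP$, where $A$ is polynomially bounded and supported in $J$. We may take $A$ even, since $P$ has a definite parity. The set $\cA(J)$ is a linear space that contains $1$, is closed under adjoints, and increases with $J$. Choose $J$ for which its dimension is minimal. Then all macroscopic subslabs of $J$ have the same space $\cA$.

Any two elements of $\cA$ can be represented by operators $A,B$ in subslabs at macroscopic distance. By (L3),
\[
PAP\cdot PBP\approx PABP\approx PBP\cdot PAP .
\]
Hence $\cA$ is a commutative $*$-algebra. Given a self-adjoint element, diagonalize it for each $L$ and group the eigenvalues whose differences are negligible. Because $\mathbb F$ is a field, the resulting spectral projections are polynomials in that element, and so they lie in $\cA$. Thus $\cA$ is spanned by its minimal projections $\Pi_1,\Pi_2,\dots$. They can be represented by exact orthogonal projections, namely by spectral projections of a self-adjoint representative of $\sum_ss\Pi_s$.

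This gives the first claim for every sequence of operators $A$, and therefore uniformly in $A$. If a process $g$ commutes with $P$, represent the elements of $\cA$ in the middle third of $J$. Then (L1) shows that $g\cA g^\dagger=\cA$, so $g$ permutes the minimal projections. \hfill$\square$

\section*{Entanglement and decoupling}

\noindent\textbf{Entanglement Lemma.}
\emph{Let $\Omega$ be a slab whose complement has macroscopic length. There is an even projection $e$ on the Hilbert space of $\Omega$ with rank $\exp(o(N))$ and $eP\approx P$.}

\smallskip\noindent\emph{Proof.} We follow \cite{AKLV}, keeping track of the cross-section $S=L^{d-1}$. Put
\[
m=\lceil\sqrt{SN}\log^2L\rceil,\qquad\ell=Sm^2,\qquad \mathcal E=Sm\log L .
\]
By \eqref{shape}, $\mathcal E=o(N)$. We have $\|H\|\le CSN$. A rescaled Chebyshev polynomial of degree $\ell$ in $H$, equal to $1$ at the lowest eigenvalue, therefore gives an operator $M$ with
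\[
\|M(1-P)\|\le\varepsilon:=2e^{-\ell/(C\sqrt{SN})}\le e^{-\mathcal E\log L/C'} .
\]
Since the splitting is negligible, the spectrum of $M$ on $\ran P$ lies in $[1/2,1]$.

We next bound the operator Schmidt rank of $M$ across $\partial\Omega$. Enlarge $\Omega$ in $m$ steps of bounded size, each larger than the interaction range, to slabs $\Omega_1\subset\dots\subset\Omega_m$. Let $H^{(i)}$ be the sum of the $O(S)$ terms of $H$ that cross $\partial\Omega_i$, and let $H^{(0)}$ be the sum of the remaining terms. For $k\le\ell$, the operator $H^k$ is the sum of the coefficients of the polynomial
\[
\Big(H^{(0)}+\sum_{i=1}^mt_iH^{(i)}\Big)^k
\]
in $t_1,\dots,t_m$. There are at most $(\ell+1)^m$ coefficients, and each belongs to a monomial in which some $t_i$ has degree $\nu\le\ell/m$.

By interpolation in the other variables, such a coefficient is a linear combination of at most $(\ell+1)^{m}$ operators of the following kind: the coefficient of $t_i^{\nu}$ in $(Y+Y'+t_iH^{(i)})^k$, where $Y,Y'$ are even and supported in $\Omega_i$ and its complement. Since $Y$ and $Y'$ commute, this operator is a combination of at most $(\ell+1)^{2\nu+2}$ words. Each word has Schmidt rank at most $(CS)^\nu$ across $\partial\Omega_i$. Moving the cut to $\partial\Omega$ costs a factor $e^{CSm}$. Altogether, $M$ has Schmidt rank at most $D$, where
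\[
\log D=C\big(Sm+(\ell/m)\log L\big)\le C'\mathcal E .
\]
In particular, $D^k\varepsilon$ is negligible for every fixed $k$.

Let $\mu>0$ be the maximum of $\|P\varphi\|$ over unit product vectors, and let $\varphi$ attain it. The vector $M\varphi$ has Schmidt rank at most $D$, so
\[
\mu/4\le\|PM\varphi\|\le\mu\sqrt D\,\|M\varphi\|\le\mu\sqrt D\,(\mu+\varepsilon).
\]
Thus $\mu\ge1/(8\sqrt D)$, and the unit vector $\chi=M\varphi/\|M\varphi\|$ is within $32\sqrt D\varepsilon$ of $\ran P$.

Now replace $M$ by $(1-|\chi\rangle\langle\chi|)M(1-|\chi\rangle\langle\chi|)$. This operator has Schmidt rank at most $4D^5$. It is within $C\sqrt D\varepsilon$ of the compression of $M$ to $\ran P\ominus P\chi$. So it has $p-1$ eigenvalues in $[1/4,1]$, and the others are $O(\sqrt D\varepsilon)$. The previous paragraph applies to it, with its spectral projection for $[1/4,1]$ in place of $P$.

After $p$ steps we have $p$ vectors of Schmidt rank $D^{O(1)}=\exp(o(N))$ whose span is negligibly close to $\ran P$. Let $e$ project onto the span of the even and odd parts of their Schmidt vectors in $\Omega$. \hfill$\square$

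\smallskip
To treat all vectors of a sector at once, we add a reference system $\bbC^p$.

\head{Decoupling Lemma}
\emph{Let $\Psi\in\ran\Pi_s\otimes\bbC^p$ be a unit vector. Let $\Omega$ be a slab in $J$ at macroscopic distance from the ends of $J$, and let $\Omega'$ be a set at macroscopic distance from $\Omega$. Then $\Psi$ is a product state between $\Omega$ and $(\Omega',\bbC^p)$, up to a negligible error in trace norm. The same holds for $h\Psi$, for any process $h$.}

\smallskip\noindent\emph{Proof.} Complete $\Psi=\Psi_1$ to an orthonormal basis $\Psi_k$ of $\ran P\otimes\bbC^p$. For $A$ on $\Omega$ and $B$ on $(\Omega',\bbC^p)$, put
\[
f_k(A)=\langle\Psi|A|\Psi_k\rangle,\qquad g_k(B)=\langle\Psi_k|B|\Psi\rangle .
\]
Let $O$ act on $(\Omega,\Omega',\bbC^p)$ with $\|O\|\le1$. Expanding in matrix units of $\ran e$ writes $eOe$ as a sum of $\exp(o(N))$ products $AB$ with bounded factors. Each error in (L3) is exponentially small in $N$. Therefore
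\[
\langle\Psi|O|\Psi\rangle\approx\langle\Psi|eOe|\Psi\rangle\approx\sum_{k=1}^{p^2}(f_k\otimes g_k)(eOe).
\]
We have $\|g_k\|\le1$, and $\|f_k\|\approx0$ for $k\ne1$ by the Sector Lemma. Since $f_1(e)\approx1$, the right side is $\approx(f_1\otimes g_1)(O)$. This proves the claim for $\Psi$.

By (L2), $h$ acts on $O$ as a product of two unitaries supported in the $L$-neighbourhoods of $\Omega$ and $\Omega'$. Applying the first part to these neighbourhoods proves the claim for $h\Psi$. \hfill$\square$

\section*{Proof of the Gluing Lemma}

We use Uhlmann's theorem \cite{Uhlmann} in the following form. If two unit vectors have negligibly different restrictions to a subsystem, then a unitary on the complement maps the first to the second, up to a negligible error. If the second vector has a larger purifying space, the same holds with an isometry. For fermions, we apply this to vectors of definite parity, separately in each parity block. The resulting map is even or odd according to whether the two parities agree.

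Let $\Psi$ be maximally entangled between $\ran\Pi_s$ and a subspace of $\bbC^p$. It suffices to show that $h\Psi\approx yy'\Psi$.

The complement of $C\cup C'$ consists of an inner slab, contained in $I$, and an outer slab. On the inner slab, $h\Psi$ agrees with $g\Psi\in\ran\Pi_s\otimes\bbC^p$, so both $h\Psi$ and $\Psi$ restrict to $\omega_s$. On the outer slab together with $\bbC^p$, they agree because $h$ acts trivially there. By the Decoupling Lemma, they agree on the union of these two systems. Hence
\[
h\Psi\approx V\Psi
\]
for an even unitary $V$ supported in $C\cup C'$. It remains to replace $V$ by a product.

Let $A=\{|z-c|\le2\delta\}$, and define $A'$ similarly. By the Decoupling Lemma, $\Psi$ is a product between $C$ and $(\Lambda\setminus A,\bbC^p)$. This product has a purification $\xi\otimes\zeta$, where $\xi$ is an even vector on $C$ and an auxiliary system $\tilde C$. By Uhlmann's theorem, there is an even isometry $Y$, acting only on $A\setminus C$, with $Y\Psi\approx\xi\otimes\zeta$. In the same way we obtain $Y'$ on $A'\setminus C'$ and $\xi'$ on $(C',\tilde C')$.

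The restrictions of $YY'\Psi$ to $(C,\tilde C)$ and to $(C',\tilde C')$ are the pure states $\xi$ and $\xi'$. Moreover $V$ commutes with $Y$ and $Y'$. Hence, for some vector $\Psi_0$,
\[
YY'\Psi\approx\xi\otimes\xi'\otimes\Psi_0,\qquad YY'h\Psi\approx V(\xi\otimes\xi')\otimes\Psi_0 .
\]
By the Decoupling Lemma, $h\Psi$ is a product between $A$ and $A'$. So the pure state $V(\xi\otimes\xi')$ is $\approx\eta\otimes\eta'$, with $\eta$ on $(C,\tilde C)$ and $\eta'$ on $(C',\tilde C')$ of definite parity. Since $V$ does not act on $\tilde C$, the vectors $\eta$ and $\xi$ agree there. Thus $\eta\approx y\xi$ for a unitary $y$ on $C$, and likewise $\eta'\approx y'\xi'$. After absorbing a sign in $y$, we have $YY'h\Psi\approx YY'yy'\Psi$. Since $YY'$ is an isometry, the lemma follows. \hfill$\square$

\section*{A model with fractional index}

This example is a layered version of the gauged insulators of \cite{Swingle,Levin,BGP}. It is not used in the proof of the theorem.

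Let $d=3$, let $L$ be even, and orient all edges in the positive directions. At each site put two fermionic modes (partons) with number operator $n_x$, and one bit $E_{xe}\in\{0,1\}$ for each adjacent edge $e$. The Hilbert space of the site is the subspace on which
\[
q_x=\tfrac12\Big(n_x+\sum_{e\text{ outgoing}}E_{xe}-\sum_{e\text{ incoming}}E_{xe}\Big)
\]
is an integer. This is a $\bbZ_2$ Gauss law. Let $\tau_e$ flip the two bits of $e$ if they agree, and vanish otherwise. In each layer $z$ take a two-band nearest-neighbour insulator with Chern number one, and multiply the hopping along $e$ by $\tau_e$. Add the terms
\[
\lambda\sum_e(1-\tau_e^2)+\lambda\sum_{\text{plaquettes }f}\Big(1-\prod_{e\in f}\tau_e\Big).
\]
All terms preserve the Gauss law and the total charge. They also commute with the $\tau_e$, so the model is solved by fixing a background $\tau_e\in\{0,\pm1\}$.

Let $\mathsf h$ be the one-particle Hamiltonian in such a background. The lowest fermionic energy is $-\frac12\tr|\mathsf h|$ plus a constant. Choose a smooth function $\phi(t)\ge|t|$ that equals $|t|$ on the spectrum of the flat backgrounds. The diagonal entries of $\phi(\mathsf h)$ differ from their flat values by an amount that decays rapidly with the distance to the nearest edge with $\tau_e=0$ or plaquette with flux. So $k$ such defects lower the fermionic energy by at most $Ck$, while they cost at least $\lambda k$. For large $\lambda$, the Fermi seas in the eight gauge classes of flat backgrounds are therefore separated from all other states by a gap. Local operators cannot change the holonomies, and they detect them only with negligible error. Thus (i)--(iii) hold with $p=8$.

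Let $N_j$ be the parton number in $\Gamma_j$. Apart from terms on $\partial\Gamma_j$, the difference $Q_j-N_j/2$ consists of the operators $(E_{xe}-E_{ye})/2$ for edges $e=(x,y)$ inside $\Gamma_j$. These annihilate $P$ and commute with $H$, $N_1$ and $N_2$. Adding them and a constant to $\Phi(N_j)/2$ gives a dressed charge. Hence $\sigma$ is one quarter of the Hall conductance $\pm N$ of the partons, and the translation in the $z$-direction has index $\pm1/4$.

\end{document}
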